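\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dimension-free estimates]{Dimension-free estimates with applications to quantitative symmetry and bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Alexandrov's Soap Bubble Theorem and Serrin's theorem are stable uniformly in the dimension $N$. Suppose that the mean curvature of the boundary of a domain, or the normal derivative of its torsion function, differs from $1$ by at most $\de$, and that its perimeter is at most $K$ times that of the unit ball. Then the domain is within relative measure $C(N\de)^{1/12}$ of a union of unit balls, where $C$ depends on $K$ alone. In the Soap Bubble Theorem, no such bound holds if the balls are required to be disjoint.

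If $K<2$, there is a single ball and the bound becomes $CN\de$. The power of $\de$, the power of $N$ and the threshold $2$ are optimal. No sphere condition, cone condition or diameter bound is assumed.
\end{abstract}

\keywords{Alexandrov Soap Bubble Theorem, Serrin's overdetermined problem, stability, bubbling, high dimension}
\subjclass[2020]{Primary 53A10, 35N25; Secondary 35A23, 35B35}

\maketitle

\section{Introduction}

Let $\Om\subset\RR^N$, $N\ge2$, be a bounded open set with boundary $\Ga$ of class $C^2$. We write $\nu$ for the exterior unit normal and $H$ for the mean curvature, which equals $1$ on the unit sphere $\SS$. The unit ball is $B$, and $B(z)=z+B$. The norms $\|\cdot\|_{p,\Ga}$ refer to the normalized measure $dS_x/|\Ga|$. Let $u$ solve
\begin{equation}\label{torsion}
\De u=N\ \text{ in }\Om,\qquad u=0\ \text{ on }\Ga,
\end{equation}
and let $D$ be either of the two deviations
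$$
\text{(A)}\quad D=H-1,\qquad\qquad\text{(S)}\quad D=u_\nu-1 .
$$
If $\Om$ is connected and $D=0$, then $\Om$ is a unit ball, by the theorems of Alexandrov \cite{Al} and Serrin \cite{Se}. Other reference constants are reduced to $1$ by scaling.

Theorem \ref{thm:bubbling} states that, if $|\Ga|\le K|\SS|$ and $|D|\le\de$, then there are points $z_1,\dots,z_l$ such that
\begin{equation}\label{intro-many}
\Bigl\|\chi_\Om-\sum_{j=1}^l\chi_{B(z_j)}\Bigr\|_{L^1(\RR^N)}\le C\,(N\de)^{1/12}\,|B|.
\end{equation}
Theorem \ref{thm:one} states that, if $K<2$ and $N\de\le\ve_0$, then for some $z$
\begin{equation}\label{intro-one}
\frac{|\Om\triangle B(z)|}{|B|}+\sqrt N\,\|\nu-\na Q^z\|_{2,\Ga}\le C\,N\,\|D\|_{2,\Ga},
\end{equation}
where $Q^z(x)=|x-z|^2/2$. The constants $C$ and $\ve_0$ depend \emph{only on $K$}. In particular, they do not depend on the dimension.

Thus $1/N$ is the scale of the deviation below which the two symmetry theorems take effect, and Remark \ref{rem:sharp} shows that it cannot be enlarged. Bubbling at this scale differs from bubbling in a fixed dimension. The balls in \eqref{intro-many} overlap in a set of small measure, but they need not be close to disjoint balls. In Remark \ref{rem:overlap}, a surface whose mean curvature is constant up to an error $C(2/3)^N$ is close to two unit spheres whose centers are at distance $\sqrt3$.

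We now place these results among the earlier ones. Under uniform sphere conditions, stability is well understood. Ciraolo and Vezzoni \cite{CV} obtained a linear estimate in case (A), and Feldman \cite{Fe} obtained one in case (S). Magnanini and Poggesi \cite{MP1,MP2,MP3,MP4} developed an approach by integral identities, which controls the width of a spherical annulus containing $\Ga$. In \cite{MP4} it also gives a linear bound for the Gauss map, which is the model for the second summand in \eqref{intro-one}. See \cite{GP,FZ} for recent sharp results, and \cite{JMOS} for an $L^2$ theory in $\RR^3$.

Without sphere conditions, several balls may appear. Ciraolo and Maggi \cite{CM} proved closeness to disjoint balls in case (A), with the rate $C(N,K)\,\de^{1/(2N+2)}$. Brandolini, Nitsch, Salani and Trombetti \cite{BNST} had treated case (S), and Julin and Niinikoski \cite{JN} allowed integral deviations in case (A), again with exponents depending on $N$. For $K<2$, Krummel and Maggi \cite{KM} proved a linear estimate in case (A), for $\de$ below a threshold that depends on $N$.

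None of these estimates is uniform in $N$. A rate $\de^{c/N}$ gives information only when $\de$ is exponentially small, and the Poincar\'e constant used in \cite{MP4} is estimated there by a quantity that is exponential in $N$. For the Sobolev inequality, stability with the optimal dependence on the dimension is due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}. Their result concerns almost minimizers, whereas the sets considered here are only almost critical.

Our starting point is the harmonic function $h=Q^z-u$ of \cite{MP1,MP2}. The identities of those papers bound $\na^2h$ in terms of $D$ and $h_\nu$, and a Poincar\'e inequality is needed to close the estimate. The main new point is that \emph{almost criticality itself produces this inequality}, with a constant that does not depend on $N$. By combining the sharp Sobolev inequality with \eqref{torsion}, we show in Theorem \ref{thm:FK} that a function has large energy whenever its support has measure less than that of one ball. If $K<2$, this applies on both sides of a median. In general, it forces $x-\na u$ to stay near finitely many points, which are the centers of the balls. A second ingredient, Lemma \ref{lem:normal}, shows that the normal component of $\na h$ is smaller than $\na h$ by a factor $\sqrt N$.

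Two limitations should be stated. Both theorems need a pointwise bound on $D$, and we do not expect the exponent $1/12$ in \eqref{intro-many} to be optimal.

\section{Dimension-free estimates for the torsion function}

\subsection{Notation and identities}
A $C^2$ boundary is a $C^2$ limit of smooth ones, along which $H$ and $u_\nu$ converge uniformly. So we may assume that $\Ga$ is smooth. From now on, in either case (A) or (S),
\begin{equation}\label{standing}
|\Ga|\le K|\SS|=KN|B|,\qquad |D|\le\de,\qquad 0<\ve:=N\de\le\ve_0 ,
\end{equation}
where $K\ge1$ and $\ve_0\le1/6$ is small in terms of $K$. The letter $C$ denotes constants that depend at most on $K$. Integrals with no domain indicated are over $\Om$, and $B_r(p)$ is the open ball with center $p$ and radius $r$. We set $n=N-1$ and
$$
v=-u,\quad t=Nv,\quad y=x-\na u,\quad M=\na y,\quad w=\frac{1-|\na u|^2}{2}-v,\quad W=Nw .
$$
Thus $\na h=y-z$ and $\na^2h=M$. Up to sign and a constant, $w$ is Weinberger's $P$-function \cite{We}. The matrix $M=I-\na^2u$ is symmetric, traceless, harmonic and divergence-free, and
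\begin{equation}\label{basic}
\na w=M\na u,\quad \De w=-|M|^2\ \text{ in }\Om,\qquad M\nu=-n(1-Hu_\nu)\,\nu-\na_\Ga u_\nu\ \text{ on }\Ga .
\end{equation}
We often use Green's formula
\begin{equation}\label{green}
\int_\Ga u_\nu F=N\int F+\int v\,\De F .
\end{equation}

\begin{lem}\label{lem:basic}
We have $u_\nu\le1+2\de$, $|\na u|\le2$, $-3\ve\le W\le N/2$ and $|\Om|\le(1+2\de)K|B|$. If $g\ge0$ is smooth on $\overline\Om$ and subharmonic, then
\begin{equation}\label{moments}
\int t^kg\le4k\int t^{k-1}g,\qquad k=1,2,\dots
\end{equation}
\end{lem}
\begin{proof}
The function $w$ attains its minimum at a point of $\Ga$ where $u_\nu$ is largest. In case (A), at that point $0\ge w_\nu=-nu_\nu(1-Hu_\nu)$, so $u_\nu\le1/H$. In both cases $u_\nu\le1+2\de$. Hence $w\ge-3\de$ and $|\na u|^2\le1+6\de$. Also, $N|\Om|=\int_\Ga u_\nu$. Finally,
$$
0\le\int v^{k+1}\De g=(k+1)\int g\,\bigl(kv^{k-1}|\na v|^2-Nv^k\bigr).\qedhere
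$$
\end{proof}

For $X=\na h$, the next identities reduce to those of \cite{MP2} and \cite{MP1}.

\begin{lem}
For every vector field $X$, Lipschitz in \eqref{idS} and $C^1$ in \eqref{idA},
\begin{align}
\int t\,M:\na X&=\int_\Ga W\,X\cdot\nu-\int W\dv X,\label{idS}\\
\int M:\na X&=n\int_\Ga(H-1)\,X\cdot\nu+\int_\Ga(u_\nu-1)\dv_\Ga X.\label{idA}
\end{align}
\end{lem}
\begin{proof}
We have $\int X\cdot\na w=-\int MX\cdot\na v=\int v\,M:\na X$, and \eqref{idS} follows by integrating the left-hand side by parts. Next, $\int M:\na X=\int_\Ga X\cdot M\nu$. Insert \eqref{basic} and use
$$
\int_\Ga X\cdot\na_\Ga u_\nu=\int_\Ga(u_\nu-1)(nH\,X\cdot\nu-\dv_\Ga X).\qedhere
$$
\end{proof}

\subsection{Inequalities of Faber--Krahn type}
Below, $f$ is a Lipschitz function, with no condition on $\Ga$. The functions $\Xi$ and $\Theta$ are evaluated at $t$.

\begin{lem}
Let $\Xi$ be locally Lipschitz and non-decreasing, with $\Xi(0)=0$. Then
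\begin{equation}\label{hardy}
\int\Xi'f^2\le\int(2\Xi+t\Xi')f^2+\frac2N\int\Xi'W_+f^2+\frac4{N^2}\int\Xi\,|\na f|^2 .
\end{equation}
Let $\Theta\in C^1$, with $\Theta(0)=0$ and $\Theta'>0$. If $|\Om\cap\{f\ne0\}|\le e^{-U}|B|$, then
\begin{equation}\label{gap}
U\int\Theta f^2\le\int\Theta'\,(t+W)f^2+\frac2N\int\frac{\Theta^2}{\Theta'}\,|\na f|^2 .
\end{equation}
\end{lem}
\begin{proof}
The divergence theorem for $\Xi f^2\na v$ gives
\begin{equation}\label{parts}
\int\Xi'|\na v|^2f^2=\int\Xi f^2-\frac1N\int\Xi\,\na v\cdot\na f^2 .
\end{equation}
Since $|\na v|^2=1-2(t+W)/N$ and $|\na v\cdot\na f^2|/N\le f^2+4|\na f|^2/N^2$, we get \eqref{hardy}.

Let $\phi=\Theta f^2$, which vanishes on $\Ga$. Where $f\neq0$, apply $|a|\le(1+|a|^2)/2$ to $a=\na\phi/(N\Theta'f^2)$. We find
$$
|\na\phi|\le\frac N2\,\Theta'f^2(1+|\na v|^2)+\Theta\,\na v\cdot\na f^2+\frac{2\Theta^2}{N\Theta'}|\na f|^2 .
$$
By \eqref{parts}, $\int|\na\phi|$ is at most $N\int\phi$ plus the right-hand side of \eqref{gap}. On the other hand, the sharp Sobolev inequality and H\"older's inequality give
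$$
\int|\na\phi|\ge N|B|^{1/N}\Bigl(\int\phi^{N/n}\Bigr)^{n/N}\ge Ne^{U/N}\int\phi\ge(N+U)\int\phi.\qedhere
$$
\end{proof}

We introduce the quadratic form
$$
\cQ(f)=\frac1N\int(t+t^3)|\na f|^2+\int(W-\ve)_+f^2 .
$$

\begin{thm}\label{thm:FK}
There is an absolute constant $C_0$ with the following property. If $0<\kappa<1$, $C_0\ve\le\kappa^3$ and $|\Om\cap\{f\ne0\}|\le(1-\kappa)|B|$, then
$$
\int f^2\le C_0\,\kappa^{-3}\,\cQ(f).
$$
\end{thm}
\begin{proof}
Let $\sigma=\kappa/6$, $\Theta(t)=1-(1+t/\sigma)^{-2}$ and $\Xi(t)=\int_0^ts\,\Theta'(s)\,ds=\sigma t^2/(\sigma+t)^2$. Direct computations give
\begin{gather*}
t\Theta'\le\Theta\le\min(1,2t/\sigma),\qquad t^2\Theta'\le\sigma\Theta,\qquad\Xi\le\sigma\Theta,\\
\Theta'\le2/\sigma,\qquad\Theta^2/\Theta'\le4(t+t^3)/\sigma^2,\qquad\Theta+\sigma\Theta'\ge1/4 .
\end{gather*}
Set $R=\int W_+f^2+N^{-1}\int(t+t^3)|\na f|^2$. By \eqref{hardy},
$$
\int t\Theta'f^2\le3\sigma\int\Theta f^2+CR .
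$$
We insert this in \eqref{gap}, with $U=\kappa=6\sigma$, and obtain $\int\Theta f^2\le C\kappa^{-3}R$. Next, \eqref{hardy} with $\Theta$ in place of $\Xi$ gives $\sigma\int\Theta'f^2\le C\int\Theta f^2+CR$. Hence $\int f^2\le C\kappa^{-3}R$, with $C$ absolute. Since $R\le\cQ(f)+\ve\int f^2$, the claim follows.
\end{proof}

In case (A) we also need an inequality on $\Ga$. Its proof applies the Alexandrov--Bakelman--Pucci method to the logarithm of an eigenfunction, as in Cabr\'e \cite{Ca}, through the normal map used by Brendle \cite{Br}. For $\lambda=0$, it is a form of Almgren's lower bound for the area \cite{Alm}.

\begin{lem}\label{lem:ABP}
In case (A), let $\Sigma\subset\Ga$ be a smooth connected open set with first Dirichlet eigenvalue $\lambda$, where $\lambda=0$ if $\Sigma$ has no boundary. Then
$$
\bigl(|\SS|/|\Sigma|\bigr)^{1/N}\le1+3\de+4\lambda/n^2 .
$$
\end{lem}
\begin{proof}
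Let $\phi>0$ be a first eigenfunction and $g=(2/n)\log\phi$. Derivatives are taken on $\Ga$, and $A$ is the second fundamental form. For $\xi\in B$, the function $\xi\cdot x+g(x)$ has an interior maximum. At that point,
$$
\xi=-\na g+s\nu,\qquad s\le T:=\sqrt{1-|\na g|^2},\qquad sA-\na^2g\ge0 .
$$
The map $(x,s)\mapsto-\na g+s\nu$ has Jacobian $\det(sA-\na^2g)$, and
$$
\frac1n\tr(sA-\na^2g)=sH+b,\qquad b=\frac{2\lambda}{n^2}+\frac{|\na g|^2}2 .
$$
Notice that $TH+b\le1+\de+2\lambda/n^2$. By the area formula and the arithmetic-geometric mean inequality,
$$
|B|\le\int_{\Sigma\cap\{|\na g|<1\}}\int_{-\infty}^T(sH+b)_+^n\,ds\le\frac{(1+\de+2\lambda/n^2)^N}{N(1-\de)}\,|\Sigma| .
$$
We conclude by using $(1-\de)^{-1/N}\le1+\de$.
\end{proof}

\subsection{A bound for the diameter}

\begin{thm}\label{thm:diam}
Each component of $\Om$ has perimeter at least $e^{-3\ve}|\SS|$ and diameter at most $C$.
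\end{thm}
\begin{proof}
We may assume that $\Om$ is connected. In case (A), the first claim is Lemma \ref{lem:ABP} with $\lambda=0$. In case (S), it follows from $(1-\de)|\Ga|\le N|\Om|$ and the isoperimetric inequality.

For the second claim, we use the following fact. If a connected set carries a probability measure, and every ball of radius $L$ centered on the set has measure at least $c$, then the diameter is at most $2L/c$.

\smallskip
\emph{Case (A).} Since $H>0$, $\Ga$ is connected: on an inner component, $H$ would be negative at a point farthest from the origin. Let $j\ge1$. By Lemma \ref{lem:ABP}, every open subset of $\Ga$ with area at most $e^{-j}|\SS|$ has first eigenvalue at least $\lambda_j=N^2(e^{j/N}-1)/32$.

Fix $p\in\Ga$ and let $V(r)=|\Ga\cap B_r(p)|/|\SS|$. Choose $J$ with $V(1)\ge e^{-J}$, and set $\rho_J=1$ and $\rho_j=\rho_{j+1}+2\lambda_j^{-1/2}$. Suppose that $V(\rho_{j+1})\ge e^{-j-1}$ and $V(\rho_j)<e^{-j}$. Then the radial linear cutoff between these two radii has Rayleigh quotient at most $e\lambda_j/4<\lambda_j$, which is impossible. By induction, $V(\rho_1)\ge1/e$. Moreover,
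$$
\rho_1\le1+12\int_0^\infty(e^s-1)^{-1/2}\,ds=1+12\pi .
$$
This proves the claim.

\smallskip
\emph{Case (S).} Put the origin at any point of $\Om$. Let $dm=(1+t^2)\,dx$ on $\Om$, so that $m(\Om)\le C|B|$ by \eqref{moments}. All the other constants in this part of the proof are absolute.

We begin with a rough density bound. For $V(r)=|\Om\cap B_r|$, the divergence theorem gives $|\Ga\cap B_r|\le2NV+4V'$ for almost every $r$. By the isoperimetric inequality, $\psi=(V/|B|)^{1/N}$ satisfies $1\le2\psi+5\psi'$. Hence $\psi(1)\ge1/7$, and $m(B_1)\ge e^{-2N}|B|$.

Let $f$ vanish outside $B_\rho$, where $\rho\ge1$, and set $G=\int|\na f|^2dm$. We apply \eqref{idS} to $X=f^2Y$, with $Y=x+y$, so that $|Y|\le4\rho$ on $B_\rho$:
$$
N\int Wf^2+\int t|M|^2f^2=\int_\Ga Wf^2\,Y\cdot\nu-\int W\,Y\cdot\na f^2-\int t\,MY\cdot\na f^2 .
$$
We have $|W|\le2\ve$ on $\Ga$ and $|W|\le N/2$ in $\Om$. Young's inequality then gives
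$$
N\int Wf^2\le C\ve\rho\int_\Ga f^2+\frac N2\int|W|f^2+C\rho^2G .
$$
Also, $|W|\le W+6\ve$ and $\int_\Ga f^2\le2\int\dv(f^2\na u)\le CN\int f^2+CG/N$. Thus
\begin{equation}\label{localW}
\int|W|f^2\le C\ve\rho\int f^2+C\rho^2G/N .
\end{equation}

Suppose now that $m(B_\rho)\le e^{-j}|B|$, with $2\le j\le2N$. We use, in this order, \eqref{parts} with $\Xi=t^2$, \eqref{hardy} with $\Xi=t$, and \eqref{gap} with $\Theta=t$:
$$
\int f^2dm\le C\int tf^2+\frac2N\int|W|f^2+\frac{CG}{N^2}\le\frac Cj\Bigl(\int|W|f^2+\frac GN\Bigr).
$$
If $\ve\rho$ is below a small absolute constant, \eqref{localW} yields
\begin{equation}\label{localFK}
\int f^2dm\le\frac{C_1\rho^2}{Nj}\,G .
\end{equation}

Fix an integer $j_0\ge\max(2,12C_1)$. Set $\rho_{2N}=1$ and $\rho_j=\rho_{j+1}\bigl(1+\sqrt{j_0/(Nj)}\bigr)$. All these radii are at most $L=e^{3\sqrt{j_0}}$, so \eqref{localFK} is available if $\ve_0$ is small. Suppose that $j\ge j_0$, $m(B_{\rho_{j+1}})\ge e^{-j-1}|B|$ and $m(B_{\rho_j})<e^{-j}|B|$. Then \eqref{localFK}, applied to the radial linear cutoff, gives
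$$
\frac1e\le2C_1\Bigl(\frac1{Nj}+\frac1{j_0}\Bigr)\le\frac13,
$$
which is false. By induction, $m(B_L)\ge e^{-j_0}|B|$. (If $2N\le j_0$, the rough bound suffices.) This proves the claim.
\end{proof}

\subsection{Bounds for the energy}
In this subsection $\Om$ is connected and contains the origin, so that $|x|+|y|\le C$ on $\Om$. We define
$$
\cE=\int|M|^2+N\int_\Ga(1-u_\nu)^2\ \text{ in case (A)},\qquad\cE=\int t|M|^2\ \text{ in case (S)}.
$$

\begin{lem}\label{lem:energy}
We have
\begin{gather}
\int(t+t^3)|M|^2+N\int(W-\ve)_+\le C\cE,\label{E1}\\
\int|W|+\int_\Ga|1-u_\nu|\le C\ve|B|.\label{E2}
\end{gather}
If $\zeta$ is a $C^1$ vector field, and the sum of the singular values of $\na\zeta$ is everywhere at most $k$, then
\begin{equation}\label{E3}
\cE\le CN\int_\Ga|D|\,\bigl(|(y-\zeta)\cdot\nu|+|1-u_\nu|\bigr)+C\int|\na\zeta|^2+Ck\ve|B| .
\end{equation}
\end{lem}
\begin{proof}
The first term in \eqref{E1} is bounded by \eqref{moments}, with $g=|M|^2$. Let $\omega=(w-\de)_+$. It lies below the solution of $-\De F=|M|^2$ with $F=\omega$ on $\Ga$. Thus, by \eqref{green},
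$$
N^2\int\omega\le N\int_\Ga u_\nu\,\omega+\int t|M|^2 .
$$
On $\Ga$ we have $w\le1-u_\nu$, so $\omega=0$ there in case (S). In case (A), $1-Hu_\nu\ge\omega$ on $\Ga\cap\{w>\de\}$, and hence $-w_\nu\ge nu_\nu\omega$ on that set. We test $-\De w=|M|^2$ with non-decreasing functions of $w$ that increase to $\chi_{\{w>\de\}}$. This gives $n\int_\Ga u_\nu\omega\le\int|M|^2$, and \eqref{E1} follows.

Let $X=y-\zeta$. In case (S), \eqref{idS} reads
$$
\cE=\int_\Ga W\,X\cdot\nu+\int t\,M:\na\zeta+\int W\dv\zeta ,
$$
and $|W|\le2N|D|$ on $\Ga$. In case (A), we use $\dv_\Ga y=n(1-Hu_\nu)$, and \eqref{idA} reads
\begin{multline*}
\int|M|^2+n\int_\Ga H(1-u_\nu)^2=n\int_\Ga(H-1)(X\cdot\nu+1-u_\nu)\\
+\int M:\na\zeta+\int_\Ga(1-u_\nu)\dv_\Ga\zeta .
\end{multline*}
The left-hand side is at least $\cE/4$. By Young's inequality and \eqref{E1}, in both cases we obtain \eqref{E3} with $\ve|B|$ replaced by the left-hand side of \eqref{E2}.

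It remains to prove \eqref{E2}. The choice $\zeta=0$ gives $\cE\le C\ve|\Ga|\le C\ve N|B|$. Hence $\int|W|\le C\ve|B|$, by \eqref{E1} and $W\ge-3\ve$. The boundary term is trivial in case (S). In case (A), Minkowski's formula gives
$$
\int_\Ga(1-u_\nu)=|\Ga|-N|\Om|=\int_\Ga(H-1)\,x\cdot\nu\le C\ve|B|,
$$
and we conclude since $u_\nu\le1+2\de$.
\end{proof}

To measure normal components we use $\Psi(s)=\sqrt{1+s^2}-1$. It satisfies
\begin{equation}\label{Psi}
\Psi(s)\le\min(s^2,|s|),\qquad|s|\le\Psi(s)+\sqrt{2\Psi(s)},\qquad as\le\Psi(s)+a^2\ \text{ if }|a|\le1 .
\end{equation}

\begin{lem}\label{lem:normal}
Let $\pi$ be an orthogonal projection of rank $k$, where $0\le k\le C$. Then
\begin{equation}\label{N1}
N\int|\pi\na u|^2+\int_\Ga u_\nu|\pi\na u|^2\le Ck\,(|B|+\cE).
\end{equation}
Let $|z|\le C$, and suppose that $X=(I-\pi)(y-z)$ satisfies $N\int|X|^2\le C\cE$. Then $S=N\,X\cdot\na u$ satisfies
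\begin{equation}\label{N2}
\int\Psi(S)+\frac1N\int_\Ga u_\nu\Psi(S)\le C\cE+Ck\sqrt{\cE|B|}.
\end{equation}
\end{lem}
\begin{proof}
Integration by parts gives $N\int|\pi\na u|^2=\int t\,(k-\tr\pi M)$. Then \eqref{N1} follows from \eqref{moments}, \eqref{E1} and \eqref{green}.

Call $R$ the right-hand side of \eqref{N2}, with a constant that may change, and set $\Phi=1+N|X|^2$. We have
\begin{gather*}
\na t\cdot X=-S,\qquad\na\Phi=2NMX,\qquad\dv X=-\tr\pi M,\\
\na S=N\bigl(M\na u-M\pi\na u+X-MX\bigr).
\end{gather*}
The divergence theorem for $tSX/\Phi$ therefore gives
\begin{multline*}
\int\frac{S^2}\Phi\le\frac12\int t\,\na u\cdot\na\log\Phi+N\int t|X|^2\\
+\sqrt N\int t|M|\bigl(|\pi\na u|+|X|\bigr)+C\int t|M|\frac{|S|}\Phi .
\end{multline*}
The first term equals $(4N)^{-1}\int t^2\De\log\Phi$, which is at most $\int t^2|M|^2$. The second is at most $C\cE$, by \eqref{moments} with $g=|X|^2$. The third is at most $R$, by \eqref{E1} and \eqref{N1}. The last is at most $\frac12\int S^2/\Phi+C\cE$. Hence $\int S^2/\Phi\le R$.

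Where $\Phi\le2$, we have $\Psi(S)\le2S^2/\Phi$. Elsewhere, $\Psi(S)\le|S|\le S^2/\Phi+N|X|^2$. Thus $\int\Psi(S)\le R$.

Finally, $\De\Psi(S)\le|\na S|^2+|\De S|$, where
$$
|\na S|\le CN(|M|+|X|),\qquad|\De S|\le2N(k|M|+|M|^2).
$$
So $\int v\,\De\Psi(S)\le NR$, and \eqref{green} bounds the boundary term in \eqref{N2}.
\end{proof}

\section{Application to quantitative symmetry}

\begin{thm}[One bubble]\label{thm:one}
For every $\eta\in(0,1)$ there are $\ve_0,C>0$, depending only on $\eta$, with the following property. Let $N\ge2$, let $\Om\subset\RR^N$ be a bounded open set of class $C^2$ with $|\Ga|\le(2-\eta)|\SS|$, and let $D=H-1$ or $D=u_\nu-1$.

If $N\|D\|_{\infty,\Ga}\le\ve_0$, there is $z\in\RR^N$ such that
$$
\frac{|\Om\triangle B(z)|}{|B|}+\sqrt N\,\|\nu-\na Q^z\|_{2,\Ga}\le CN\|D\|_{2,\Ga}.
$$
With no smallness assumption, $\min_z|\Om\triangle B(z)|\le CN\|D\|_{\infty,\Ga}\,|B|$.
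\end{thm}
\begin{proof}
The isoperimetric inequality gives $|\Om|\le4|B|$, so the second claim follows from the first. We use \eqref{standing} with $K=2-\eta$ and $\ve=\ve_0$. If $\ve_0$ is small, $\Om$ is connected by Theorem \ref{thm:diam}, and $|\Om|\le(2-\eta/2)|B|$ by Lemma \ref{lem:basic}. We put the origin in $\Om$ and set $d=\|D\|_{2,\Ga}$.

Let $z_i$ be a median of $y_i$ on $\Om$. Then $z_i^2\le2|\Om|^{-1}\int y_i^2$, so $|z|\le C$. Theorem \ref{thm:FK}, with $\kappa=\eta/4$, applies to each of the $2N$ functions $(y_i-z_i)_\pm$. Summing, and using \eqref{E1} and $|\na h|=|y-z|\le C$, we get
\begin{equation}\label{poincare}
N\int|\na h|^2\le C\int(t+t^3)|M|^2+CN\int(W-\ve)_+|\na h|^2\le C\cE .
\end{equation}
Let $\Ga'=\Ga\cap\{u_\nu\ge1/2\}$ and $S=N\na h\cdot\na u$, so that $S=Nu_\nu h_\nu$ on $\Ga$. Lemma \ref{lem:normal} with $\pi=0$ gives
\begin{equation}\label{Sbound}
\int_{\Ga'}\Psi(S)\le CN\cE .
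\end{equation}

On $\Ga\setminus\Ga'$ we have $|\na h|\le C|1-u_\nu|$. Hence \eqref{E3}, with the constant field $\zeta=z$, yields
$$
\cE\le C\int_{\Ga'}|D||S|+CN\int_\Ga|D||1-u_\nu| .
$$
In both cases, the last term is at most $\cE/2+CN\int_\Ga D^2$. If $\tau\ge\ve_0$, then \eqref{Psi} gives
$$
|D||S|\le\frac\tau N\,\Psi(S)+\frac N\tau\,D^2 .
$$
We fix $\tau$ small, absorb the first summand by \eqref{Sbound}, and then require $\ve_0\le\tau$. We obtain
\begin{equation}\label{closed}
\cE\le CNd^2|\Ga|,\qquad\|1-u_\nu\|_{2,\Ga}\le Cd .
\end{equation}

By \eqref{green} and \eqref{poincare}, $\int_\Ga u_\nu|\na h|^2\le C\cE$. Treating $\Ga\setminus\Ga'$ as before, we get $\|\na h\|_{2,\Ga}\le C\sqrt N\,d$. Since $\nu-\na Q^z=(1-u_\nu)\nu-\na h$ on $\Ga$, the bound for the Gauss map follows.

Recall that $Nd\le1$. By \eqref{Psi}, \eqref{Sbound} and \eqref{closed}, we have $\|S\|_{1,\Ga}\le CNd$. On $\Ga$,
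$$
|x-z|^2-1=u_\nu^2-1+2S/N+|\na h|^2,
$$
so the mean of $\bigl||x-z|^2-1\bigr|$ on $\Ga$ is at most $Cd$. The field $N^{-1}(1-|x-z|^{-N})_+\,(x-z)$ has divergence $\chi_{\RR^N\setminus B(z)}$ and length at most $(|x-z|-1)_+$. Therefore
$$
|\Om\setminus B(z)|\le Cd\,|\Ga|\le CNd\,|B| .
$$
Finally, $N|\Om|=\int_\Ga u_\nu\ge(1-Cd)|\Ga|$. The isoperimetric inequality then gives $|\Om|\ge(1-Cd)^N|B|\ge(1-CNd)|B|$. Hence also $|B(z)\setminus\Om|\le CNd\,|B|$.
\end{proof}

\begin{rem}[Optimality]\label{rem:sharp}
Two disjoint unit balls show that $\eta$ cannot be $0$. To test the powers of $N$ and $D$, let $\Om_s$ be bounded by the radial graph of $1+s\phi$ over $\SS$. For fixed $N$ and $s\to0^+$, we have $D=\pm s\,\mathcal J\phi+o(s)$. On spherical harmonics of degree $k$, the operator $\mathcal J$ is multiplication by $(k-1)(k+n)/n$ in case (A), and by $k-1$ in case (S). This factor is positive for $k\ge2$ and at most $3$ for $k=2$.

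The harmonic $N\theta_1\theta_2$ has normalized $L^2$ norm at most $1$, and normalized $L^1$ norm $2/\pi$. By smoothing its sign, we find an even function $g$ with zero mean and $|g|\le1$, whose component of degree $2$ has norm at least $1/2$. Let $\phi$ be the even solution of $\mathcal J\phi=g$. Then $\|D\|_{\infty,\Ga}\le s+o(s)$, and the mean of $\phi g$ is at least $1/12$. Since $g$ is orthogonal to affine functions, for every ball $B'$ and every point $z$ we have
$$
\frac{|\Om_s\triangle B'|}{|B|}\ge\frac{Ns}{12}-o(s),\qquad\|\nu-\na Q^z\|_{2,\Ga}\ge\frac{\sqrt{2N}}6\,s-o(s).
$$
Thus both summands in Theorem \ref{thm:one} have the optimal order.
\end{rem}

\begin{rem}[The isoperimetric deficit]
Let $\Om^*$ be a ball with $|\Om^*|=|\Om|$, and let $e=(x-z)/|x-z|$. Then $\int_\Ga\nu\cdot e=n\int|x-z|^{-1}\le|\partial\Om^*|$ and $|\nu-e|\le2|\nu-\na Q^z|$. Hence, under the smallness assumption of Theorem \ref{thm:one},
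$$
|\Ga|-|\partial\Om^*|\le CN\int_\Ga D^2 .
$$
In case (A), this is the type of inequality proved in $\RR^3$, with no pointwise assumption, in \cite{JMOS}.
\end{rem}

\section{Application to bubbling}

In the next two lemmas, \eqref{standing} holds and $\Om$ is connected and contains the origin. The localization in the first proof follows an idea of Lee, Oveis Gharan and Trevisan \cite{LOT}.

\begin{lem}\label{lem:centers}
After a rotation, there are $k\le C$ and sets $Z_1,\dots,Z_k\subset\RR$, each with at most $C$ points, such that $Z=Z_1\times\dots\times Z_k\times\{0\}\subset\RR^N$ satisfies
$$
N\int\dist(y,Z)^2\le C\cE .
$$
\end{lem}
\begin{proof}
Let $q=\lceil4K\rceil$ and $m=4q$. We first claim that, if $\cQ(f)\le\lambda\int f^2$ on an $m$-dimensional space of Lipschitz functions, then $\lambda\ge1/C$.

Let $F=(f_1,\dots,f_m)$ be an $L^2$-orthonormal basis. Push the measure $|F|^2dx$ forward to the unit sphere of $\RR^m$ by $F/|F|$. The total mass is $m$. The cap of center $\theta$ and chordal radius $1$ has mass at most $4\int(F\cdot\theta)^2=4$. Every subset of the sphere is covered by $9^m$ caps of radius $1/4$ centered in it. Hence we can choose, one at a time, $q$ points at mutual distance at least $1$, whose caps of radius $1/4$ have mass at least $9^{-m}$.

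Let $\psi_1,\dots,\psi_q$ be the linear cutoffs between the corresponding caps of radii $1/4$ and $1/2$. The functions $g_i=|F|\,\psi_i(F/|F|)$ are non-zero on disjoint sets, and
$$
\int g_i^2\ge9^{-m},\qquad\cQ(g_i)\le Cm\lambda .
$$
Since $|\Om|\le2K|B|$, one of these sets has measure at most $|B|/2$. Theorem \ref{thm:FK} now proves the claim.

Consequently, for a suitable $\Lambda\le C$, the quadratic form
$$
\RR^N\ni e\longmapsto\int(y\cdot e)^2-\Lambda\,\cQ(y\cdot e)
$$
has $k<m$ positive eigenvalues. We choose coordinates that diagonalize it, with these eigenvalues first. By \eqref{E1} and $|y|\le C$,
$$
\sum_{i>k}\int y_i^2\le\Lambda\sum_{i}\cQ(y_i)\le C\cE/N .
$$

For $i\le k$, let $Z_i$ be a non-empty set of at most $q+1$ quantiles of $y_i$, such that $|\{y_i\in I\}|\le|B|/2$ for each component $I$ of $\RR\setminus Z_i$. We apply Theorem \ref{thm:FK} to the functions $\dist(y_i,Z_i)\,\chi_{\{y_i\in I\}}$, which are bounded by $C$, and we sum over $I$. By \eqref{E1}, $\int\dist(y_i,Z_i)^2\le C\cE/N$.
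\end{proof}

From now on, $\pi$ is the projection on the first $k$ coordinates and $S=N(I-\pi)y\cdot\na u$. By Lemma \ref{lem:centers}, Lemma \ref{lem:normal} applies with $z=0$.

\begin{lem}\label{lem:small}
We have $\cE\le C\ve^{2/3}|B|$.
\end{lem}
\begin{proof}
Let $L=\ve^{-1/3}$ and $r=L/\sqrt N$. We take $\zeta(x)=(\zeta_1(x_1),\dots,\zeta_k(x_k),0,\dots,0)$. Here $\zeta_i(0)=0$, and $\zeta_i'$ is continuous with values in $[0,1]$. It vanishes within distance $r$ of $Z_i$, and equals $1$ beyond distance $2r$. Then $|\zeta|\le|x|$ and $|\zeta-\pi x|\le Cr$.

Where $\na\zeta\ne0$, we have $\dist(y,Z)+|\pi\na u|\ge r$. By Lemma \ref{lem:centers} and \eqref{N1},
$$
\int|\na\zeta|^2\le CL^{-2}(|B|+\cE).
$$

The part of $\Ga$ where $u_\nu<1/2$ has area at most $C\ve|B|$, by \eqref{E2}, and $|y-\zeta|\le C$ there. On the rest of $\Ga$, since $\pi y-\zeta=(\pi x-\zeta)-\pi\na u$,
$$
|(y-\zeta)\cdot\nu|\le\frac{2|S|}N+C\bigl(r+|\pi\na u|\bigr)|\pi\na u|\le\frac{C\Psi(S)}N+CL\Bigl(\frac1N+|\pi\na u|^2\Bigr).
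$$
Thus Lemma \ref{lem:normal} gives $\int_\Ga|(y-\zeta)\cdot\nu|\le CL(|B|+\cE)$. Now \eqref{E3} and \eqref{E2} yield
$$
\cE\le C(\ve L+L^{-2})(|B|+\cE)=2C\ve^{2/3}(|B|+\cE),
$$
and the claim follows if $\ve_0$ is small.
\end{proof}

\begin{thm}[Several bubbles]\label{thm:bubbling}
For every $K\ge1$ there is $C$, depending only on $K$, with the following property. Let $N\ge2$ and $\de>0$, and let $\Om\subset\RR^N$ be a bounded open set of class $C^2$ with $|\Ga|\le K|\SS|$. Suppose that either $|H-1|\le\de$ on $\Ga$ or $|u_\nu-1|\le\de$ on $\Ga$. Then there are points $z_1,\dots,z_l$, with $l\le C$, such that
$$
\Bigl\|\chi_\Om-\sum_{j=1}^l\chi_{B(z_j)}\Bigr\|_{L^1(\RR^N)}\le C\,(N\de)^{1/12}\,|B| .
$$
In particular, $|\Om|/|B|$ is within $C(N\de)^{1/12}$ of an integer.
\end{thm}
\begin{proof}
Since $|\Om|\le K^2|B|$, we may assume \eqref{standing}. By Theorem \ref{thm:diam}, $\Om$ has at most $2K$ components. So we may assume that it is connected and contains the origin. Set $\beta=\ve^{1/12}$. Lemmas \ref{lem:small} and \ref{lem:normal}, together with \eqref{Psi}, give
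\begin{equation}\label{small}
\cE\le C\beta^8|B|,\qquad\int|S|\le C\beta^2|B|,\qquad N\int|\pi\na u|^2\le C|B| .
\end{equation}

We first merge nearby centers. Start from $Z'=Z$ and $r=\beta^2$. As long as two points of $Z'$ are closer than $2r/\sqrt N$, delete one of them and multiply $r$ by $9$. At the end, $\beta^2\le r\le C\beta^2$, and every point of $Z$ is within $r/(4\sqrt N)$ of $Z'$. For $z\in Z'$, let
$$
A_z=\{x\in\Om:\sqrt N\,|y-z|<r\},\qquad A_z'=\{x\in\Om:\sqrt N\,|y-z|<r/2\}.
$$
The sets $A_z$ are disjoint. By Lemma \ref{lem:centers} and \eqref{small}, the sets $A_z'$ cover $\Om$ up to measure $C\beta^4|B|$.

Next, we show that $A_z$ is almost contained in $B(z)$. Since $x-z=\na u+(y-z)$ and $\pi z=z$,
$$
N\bigl(|x-z|^2-1\bigr)=-2t-2W+2S+2N\,\pi(y-z)\cdot\pi\na u+N|y-z|^2 .
$$
Hence, on $A_z\setminus B(z)$,
$$
t\le3\ve+|S|+r\sqrt N\,|\pi\na u|+r^2 .
$$
By \eqref{small}, the right-hand side has integral at most $C\beta^2|B|$. So it is less than $\beta$ outside a set of measure $C\beta|B|$. Moreover, \eqref{hardy} with $f=1$ and $\Xi=\min(t,\beta)$, together with \eqref{E2}, gives $|\{t<\beta\}|\le C\beta|B|$. Therefore
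\begin{equation}\label{inside}
|A_z\setminus B(z)|\le C\beta|B| .
\end{equation}

We discard the points $z$ with $|A_z'|<\beta|B|$. For each remaining point, let $f$ be the linear cutoff in $|y-z|$ that equals $1$ on $A'_z$ and vanishes outside $A_z$. By \eqref{E1} and \eqref{small},
$$
\int f^2\ge\beta|B|,\qquad\cQ(f)\le C\cE/r^2\le C\beta^4|B| .
$$
If $|A_z|\le(1-\kappa)|B|$, with $\kappa$ a sufficiently large multiple of $\beta$, this contradicts Theorem \ref{thm:FK}. Thus $|A_z|\ge(1-C\beta)|B|$, and \eqref{inside} gives $|A_z\triangle B(z)|\le C\beta|B|$.

The remaining sets $A_z$ are disjoint, their number is at most $C$, and they cover $\Om$ up to measure $C\beta|B|$. The theorem follows.
\end{proof}

\begin{rem}[The balls cannot be taken disjoint]\label{rem:overlap}
Fix a smooth function $\gamma$ with values in $[0,1]$, equal to $1$ on $[1/2,3/4]$ and to $0$ on $[7/8,1]$. For large $N$, set
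$$
c(\rho)=\rho+2^{-n}\rho^{1-n}\gamma(\rho),\qquad\phi(\rho)=\int_{1/2}^\rho\frac{c(s)}{\sqrt{1-c(s)^2}}\,ds,\qquad\frac12\le\rho\le1 .
$$
Here $c(1/2)=1$, $c'(1/2)<0$, and $c<1$ on $(1/2,1)$. The two graphs $x_N=\pm\phi(|x'|)$ join smoothly along a neck of radius $1/2$. For $|x'|\ge7/8$, they lie on the unit spheres centered at $\pm a\,e_N$, where $a=\phi(1)$. We close them up with the two outer hemispheres.

On the graphs, $nH=\rho^{1-n}(\rho^{n-1}c)'$. Hence the resulting domain $\Om$ satisfies
$$
\|H-1\|_{\infty,\Ga}\le C\,(2/3)^N .
$$
Since $c$ is convex on $[1/2,3/4]$, dominated convergence applies, and $a\to\sqrt3/2$ as $N\to\infty$. The part of the construction in $\{|x'|\le7/8\}$ has exponentially small relative volume and area. So $|\Ga|\le3|\SS|$, and $\Om$ differs from $B(ae_N)\cup B(-ae_N)$ by $o(|B|)$.

Let $G$ be a union of disjoint unit balls, and suppose that $|\Om\triangle G|<|B|/2$. For large $N$, the set $G$ consists of two balls, and each of $B(\pm ae_N)$ meets one of them in measure at least $|B|/5$. Two unit balls with centers at distance $s\le2$ meet in measure at most $(1-s^2/4)^{N/2}|B|$. Hence the centers of $G$ are within $o(1)$ of $\pm ae_N$. They are thus at distance $\sqrt3+o(1)<2$, which is a contradiction.

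Therefore $|\Om\triangle G|\ge|B|/2$ for every such $G$. In case (A), an estimate $|\Om\triangle G|\le C_N\de^\alpha|B|$ with disjoint unit balls, as in \cite{CM}, forces $C_N$ to be at least of order $(3/2)^{\alpha N}$. Overlapping balls are indispensable in Theorem \ref{thm:bubbling}.
\end{rem}

\end{document}
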